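\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\ds}{\partial_s}
\newcommand{\dss}{\partial_{ss}}
\newcommand{\dt}{\partial_t}
\newcommand{\ig}{\int_\Gamma}
\newcommand{\ep}{\varepsilon}

\title[Arbitrary falling networks]{Overdamped fall of an arbitrary inextensible network: a sharp solvability criterion, exact inextensibility and eventual regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

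\begin{abstract}
We consider a finite network of inextensible strings, of any topology, that is fixed at some of its vertices and falls in the overdamped regime. We characterize the positions of the fixed vertices for which every initial configuration generates a solution with nonnegative tension. The resulting motion is global and unique, and it satisfies the original arc length constraint rather than a relaxed one. It converges to a net of catenaries at an exponential rate that is bounded below, with the best constant, in terms of the height of this net alone. If the net has no vertical edge, the solution is classical after a finite time.
\end{abstract}
\maketitle

\section{Introduction}\label{s:in}

By an \emph{inextensible network} we mean finitely many inextensible strings tied together at their endpoints. Its overdamped fall is formally the $L^2$ gradient flow of the potential energy under the arc length constraint. In contrast with the elastic flows of such networks \cite{NP}, there is no bending term, and the equations degenerate wherever the tension vanishes.

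Shi and Vorotnikov \cite{SV} introduced this flow for a whip, that is, a string with one fixed and one free end. They constructed generalized solutions and proved their exponential decay. The work closest to ours is that of Telciyan and Vorotnikov \cite{TV}. They treated the \emph{triod}, which has three arms of unit length, one junction and three distinct fixed ends. Their main result \cite[Theorem 1.2]{TV} provides a global generalized solution with nonnegative tension if no arm is initially straight. In both papers the constraint is relaxed, so that the strings are allowed to lose length where the tension is zero. Convergence to equilibrium is left open in \cite[Remark 5.9]{TV}. The undamped equations are a different matter, for which we refer to \cite{SeV,IT}.

Here we solve the unrelaxed problem on an arbitrary network. Let $\Gamma$ be a finite connected metric graph of total length $L>0$; loops and multiple edges are allowed. Each edge $e$ is identified with $[0,\ell_e]$. A nonempty set $D$ of vertices, the \emph{anchors}, is kept at given positions $a:D\to\R^d$, $d\ge2$. The other vertices are \emph{junctions}, a junction of degree one being a free end. The position $\eta(t,\cdot)\in C(\Gamma;\R^d)$ and the tension $\sigma$ obey
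\begin{equation}\label{pde}
\begin{cases}\dt\eta=\ds(\sigma\ds\eta)+g,\\ |\ds\eta|=1\end{cases}
\end{equation}
on every edge, where the gravity $g$ is a constant unit vector. The boundary and initial conditions are
\begin{equation}\label{bc}
\eta(t,\cdot)|_D=a,\qquad \sum_{e\ni p}\sigma^e\ds\eta^e(t,p)=0\ \text{ at every junction }p,\qquad \eta(0,\cdot)=\alpha .
\end{equation}
In sums over $e\ni p$ the edges are parametrized away from $p$, and a loop counts twice. The word \emph{vertical} means parallel to $g$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Gamma)$, and set $\HH^m:=\bigoplus_eH^m(0,\ell_e)$. The potential energy is $E(\eta):=-(g,\eta)$. The convexified and the true configuration spaces are
\[
\K:=\{\eta:\Gamma\to\R^d\text{ Lipschitz}:\ \eta|_D=a,\ |\ds\eta|\le1\text{ a.e.}\},\qquad \A:=\{\eta\in\K:\ |\ds\eta|=1\text{ a.e.}\}.
\]

\begin{rem}[The data]\label{r:data}
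We always assume $\A\ne\emptyset$. The decisive quantity is
\begin{equation}\label{rho}
\rho:=\min\{\|\ds\zeta\|_{\infty}:\ \zeta:\Gamma\to\R^d\text{ Lipschitz},\ \zeta|_D=a\}\in[0,1].
\end{equation}
This is a finite-dimensional minimum, since $\zeta$ may be taken affine on the edges. We fix a minimizer $\zeta_*$. The network is called \emph{slack} if $\rho<1$ and \emph{taut} if $\rho=1$. For the triod, $\rho$ is the radius of the smallest ball containing the three ends. This ball already enters the tension estimate of \cite[Lemma 4.7]{TV}.
\end{rem}

Our main result is as follows. Generalized solutions are specified in Definition \ref{def}; they include those of \cite{TV}.

\begin{thm}[Global well-posedness without relaxation]\label{t:main}
Let $\rho<1$. For every $\alpha\in\A$ there is a generalized solution $(\eta,\sigma)$ to \eqref{pde}, \eqref{bc} on $[0,\infty)$ with $\sigma\ge0$ and the following properties.
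\begin{enumerate}[(i)]
\item $\eta(t)\in\A$ for every $t\ge0$, and $\eta\in C([0,\infty);\HH^1)$.
\item $\dt\eta\in L^\infty(0,\infty;L^2)$ and $\sigma,\sigma\ds\eta\in L^\infty(0,\infty;\HH^1)$. For a.e. $t$ the tension is convex on each edge and $\|\dt\eta\|^2=(g,\dt\eta)$.
\item Every generalized solution $(\tilde\eta,\tilde\sigma)$ with $\tilde\sigma\ge0$ and initial datum $\tilde\alpha$ satisfies $\|\eta(t)-\tilde\eta(t)\|\le\|\alpha-\tilde\alpha\|$. In particular, $\eta$ is unique.
\end{enumerate}
\end{thm}

The sign condition in (iii) cannot be dropped \cite{SV}. The tension itself need not be unique: two equal edges that hang side by side and carry a third one may share its weight in any proportion.

The hypothesis $\rho<1$ is necessary, up to one trivial exception. In part (ii) below we assume that $\Gamma\setminus D$ is connected. This costs nothing, because the problem decouples when $\Gamma$ is cut at the anchors.

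\begin{thm}[Taut networks]\label{t:taut}
Let $\rho=1$.
\begin{enumerate}[(i)]
\item Suppose that no two anchors $p\neq q$ satisfy $a(q)-a(p)=\operatorname{dist}_\Gamma(p,q)\,g$. Then no $\alpha\in\A$ admits a generalized solution on any time interval, whatever the sign of $\sigma$.
\item Suppose that $\Gamma\setminus D$ is connected. Then either $\A$ is a single configuration lying on a vertical line, which is a stationary solution with $\sigma\geq 0$, or some $\alpha\in\A$ admits no generalized solution with $\sigma\ge0$ on any time interval.
\end{enumerate}
\end{thm}

Thus solvability for all data is decided for every network. Solvability for an individual datum is decided too, unless two anchors are joined by a fully stretched vertical path. We do not classify the individual data in that case.

\begin{thm}[Long-time behaviour]\label{t:long}
Let $\rho<1$. Then $E$ has a unique minimizer $\eta_\infty$ on $\K$, and $\eta_\infty\in\A$. Let $Z:=\max_\Gamma g\cdot\eta_\infty-\min_\Gamma g\cdot\eta_\infty>0$ be its height. The solutions from Theorem \ref{t:main} have the following properties, with $C$ and $T_*$ independent of $\alpha$.
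\begin{enumerate}[(i)]
\item $\|\eta(t)-\eta_\infty\|\le\min\{e^{-t/(2Z)},\,Ce^{-t/Z}\}\,\|\alpha-\eta_\infty\|$ for all $t\ge0$. Neither exponent can be multiplied by a universal constant greater than one.
\item If no edge of $\eta_\infty$ lies on a vertical line, then the solution is classical for $t\ge T_*$: the tension is positive, and $\dt\eta$, $\ds\eta$, $\dss\eta$, $\sigma$, $\ds\sigma$ are continuous on $[T_*,\infty)\times[0,\ell_e]$ for every $e$.
\end{enumerate}
\end{thm}

The number $1/Z$ is the relaxation rate of an overdamped pendulum of length $Z$. In the setting of \cite{TV} the theorems take the following form.

\begin{cor}[The triod]\label{c:triod}
For the triod, every $\alpha\in\A$ admits a generalized solution with $\sigma\ge0$ if and only if the three ends lie in a ball of radius less than one. In that case the pair $(\eta,\sigma)$ is global and unique, $|\ds\eta|=1$, and $\eta$ converges exponentially. If the ends do not lie in a common vertical plane, the solution is classical after a finite time.
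\end{cor}

In particular, the solutions constructed in \cite{TV} never lose length.

We replace the parabolic regularization of \cite{SV,TV} by the implicit Euler scheme on $\K$. For flows on convex sets this scheme and the contraction property are classical \cite{Br,Mo}; see \cite{RS} for gradient constraints and their multipliers. The tension is found by duality, as in the statics of cable nets \cite{KO}. None of this yields inextensibility, because $\A$ is not closed under uniform convergence. For that we show that a relaxed version of the lap number, cf. \cite{Ma}, is monotone along the scheme. A moving junction can feed oscillations into an edge, so we work on an interior piece of the edge and prolong it by the trajectories of its two endpoints. The argument then does not involve the vertex conditions. A scalar relative of this result is the nonincrease of the mushy region in the Stefan problem \cite{GZ}. As in \cite{SV}, the decay rests on a Hardy inequality, which we obtain on any graph by using the depth $g\cdot\eta$ as a supersolution.

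Section \ref{s:app} sets up the scheme and Section \ref{s:dual} constructs the discrete tension. Section \ref{s:est} contains the uniform estimates, of which Lemma \ref{l:osc} is the central one. Theorems \ref{t:main}, \ref{t:taut} and \ref{t:long} are proved in Sections \ref{s:ex}, \ref{s:taut} and \ref{s:long}, respectively. Corollary \ref{c:triod} is derived at the very end.

\section{Approximating problem}\label{s:app}

It is convenient to work with the force $\psi=\sigma\ds\eta$, which changes sign when an edge is reversed. The spaces of displacements and of forces are
\begin{align*}
V&:=\{u\in\HH^1\cap C(\Gamma;\R^d):\ u|_D=0\},\\
W&:=\Big\{\psi\in\HH^1:\ \sum_{e\ni p}\psi^e(p)=0\text{ at every junction }p\Big\}.
\end{align*}
For $u\in V$ and $\psi\in W$ the vertex terms cancel in the integration by parts, so that
\begin{equation}\label{ibp}
(\ds\psi,u)=-(\psi,\ds u).
\end{equation}
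We call $\psi\in W$ a \emph{stress} of $\eta\in\K$ if $\psi\cdot\ds\eta=|\psi|$ a.e. Equivalently, $\psi=\sigma\ds\eta$ with $\sigma\ge0$ and $\sigma(|\ds\eta|^2-1)=0$, and then $\sigma=|\psi|$.

\begin{lem}\label{l:key}
Let $\psi=\sigma\ds\eta$ be a stress of $\eta\in\K$. For every $\zeta\in\K$,
\begin{equation}\label{key}
(\ds\psi,\zeta-\eta)=\ig(|\psi|-\psi\cdot\ds\zeta)\ge\frac12\ig\sigma|\ds\zeta-\ds\eta|^2 .
\end{equation}
If $\rho<1$, then $\|\psi\|_{L^1}\le2L^{3/2}(1-\rho)^{-1}\|\ds\psi\|$.
\end{lem}

\begin{proof}
The equality is \eqref{ibp}. The inequality holds since $1-x\cdot y\ge\frac12|x-y|^2$ for $|x|,|y|\le1$. For the last claim take $\zeta=\zeta_*$ and note that any two elements of $\K$ differ by at most $2L$ pointwise.
\end{proof}

The set $\K$ is convex and compact in $C(\Gamma;\R^d)$, so $L^2$ convergence and uniform convergence agree on it. Let $P$ be the $L^2$ projection onto $\K$. Given a time step $h>0$, we define
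\begin{equation}\label{scheme}
\eta^0:=\alpha,\qquad\eta^n:=P(\eta^{n-1}+hg),\qquad v^n:=\frac{\eta^n-\eta^{n-1}}h\in V,\qquad w^n:=\ds\eta^n .
\end{equation}
In other words, $\eta^n$ minimizes $E(\zeta)+\frac1{2h}\|\zeta-\eta^{n-1}\|^2$ over $\K$. We denote by $\eta_h$ the function that is piecewise affine in time with $\eta_h(nh)=\eta^n$.

\section{Convex duality and the approximate tension}\label{s:dual}

In this section and the next one, $\rho<1$ and $\alpha\in\A$.

\begin{lem}\label{l:dual}
For every $f\in L^2(\Gamma;\R^d)$ there is a stress $\psi$ of $Pf$ such that $Pf=f+\ds\psi$.
\end{lem}

\begin{proof}
The functional
\[
\psi\mapsto\ig(|\psi|-\psi\cdot\ds\zeta_*)+\frac12\|\ds\psi+f-\zeta_*\|^2
\]
is convex and continuous on the Hilbert space $W$. It is coercive, since the first term is at least $(1-\rho)\|\psi\|_{L^1}$. Let $\psi$ be a minimizer and $\eta:=f+\ds\psi$. By the sum and chain rules for subdifferentials of continuous convex functions, there is $w$ with $|w|\le1$ and $w\cdot\psi=|\psi|$ a.e. such that
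\[
(w-\ds\zeta_*,\phi)+(\eta-\zeta_*,\ds\phi)=0\qquad\text{for all }\phi\in W.
\]
Test functions supported inside the edges give $\ds\eta=w$. What remains is
\[
\sum_p\sum_{e\ni p}(\eta-\zeta_*)^e(p)\cdot\phi^e(p)=0 .
\]
The values $\phi^e(p)$ are arbitrary at an anchor, and arbitrary with zero sum at a junction. Hence $\eta-\zeta_*$ vanishes at the anchors and is continuous at the junctions. Thus $\eta\in\K$, and $\psi$ is a stress of $\eta$. By \eqref{key}, $(\eta-f,\zeta-\eta)\ge0$ for all $\zeta\in\K$, that is, $\eta=Pf$.
\end{proof}

Consequently, for $n\ge1$ we may choose a stress $\psi^n=\sigma^nw^n$ of $\eta^n$ with
\begin{equation}\label{disc}
v^n=\ds\psi^n+g,\qquad\text{and so}\qquad w^n-w^{n-1}=h\,\dss\psi^n .
\end{equation}
In particular, $\psi^n\in W^{2,\infty}$ on each edge.

\begin{lem}\label{l:unit}
For all $n\geq 1$ we have $\eta^n\in\A$, and $\sigma^n$ is convex on each edge.
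\end{lem}

\begin{proof}
Where $\psi^n\ne0$ we have $|w^n|=1$. Almost everywhere on $\{\psi^n=0\}$ we have $\ds\psi^n=0$, hence $\dss\psi^n=0$, hence $w^n=w^{n-1}$. The first claim follows by induction. On $\{\psi^n\ne0\}$, convexity of the Euclidean norm gives
\[
\dss\sigma^n\ge w^n\cdot\dss\psi^n=h^{-1}(1-w^n\cdot w^{n-1})\ge0 .
\]
A continuous nonnegative function on an interval that is convex on each component of its positivity set is convex.
\end{proof}

\section{Uniform estimates of the approximate solutions}\label{s:est}

From now on, $C$ denotes constants that depend only on $\Gamma$, $D$, $a$ and $g$.

\begin{lem}[Energy estimate]\label{l:en}
For all $n\ge1$,
\[
\|v^{n+1}\|\le\|v^n\|\le\sqrt L,\qquad\|v^n\|^2\le(g,v^n),\qquad nh\|v^n\|^2\le2L^2,\qquad\|\psi^n\|_{\HH^1}\le C.
\]
\end{lem}

\begin{proof}
The first chain holds because $P$ is nonexpansive and $P\alpha=\alpha$. Taking $\zeta=\eta^{n-1}$ in \eqref{key} gives $(v^n-g,v^n)\le0$. Summing, we get $nh\|v^n\|^2\le(g,\eta^n-\alpha)\le2L^2$. The last bound follows from \eqref{disc} and Lemma \ref{l:key}.
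\end{proof}

These bounds do not prevent $w^n$ from oscillating as $h\to0$. To measure oscillations, let $I$ be a bounded open interval and let $\Theta_k$ be the set of step functions $\theta:I\to\{-1,1\}$ with at most $k$ jumps. For $f\in L^1(I)$ put
\[
\Delta_k(f):=\inf_{\theta\in\Theta_k}\int_I(\theta f)^+ .
\]
The functional $\Delta_k$ is $1$-Lipschitz on $L^1(I)$. It vanishes on step functions with at most $k$ jumps, so $\Delta_k(f)\to0$ as $k\to\infty$ for every $f$. Since $2(\theta f)^+=|f|+\theta f$ and $\Theta_k=-\Theta_k$,
\begin{equation}\label{split}
\int_I|f|=2\Delta_k(f)+\sup_{\theta\in\Theta_k}\int_I\theta f .
\end{equation}

\begin{lem}\label{l:cancel}
Let $f,\tilde f\in L^1(I)$. Suppose that $\tilde f=f$ a.e. outside a union of disjoint open intervals $J\subset I$, and that for each $J$ there is a sign $\ep_J\in\{-1,1\}$ with
\[
\ep_J\tilde f\ge0\ \text{ a.e. on }J,\qquad\int_J\ep_J\tilde f\le\int_J\ep_Jf .
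\]
Then $\Delta_k(\tilde f)\le\Delta_k(f)$ for every $k$.
\end{lem}

\begin{proof}
Given $\theta\in\Theta_k$, define $\tilde\theta:=-\ep_J$ on each $J$ that contains a jump of $\theta$, and $\tilde\theta:=\theta$ elsewhere. On such a $J$ the function $\theta$ takes both values, so the number of jumps does not increase and $\tilde\theta\in\Theta_k$. On every $J$, either $\tilde\theta=-\ep_J$, and then $(\tilde\theta\tilde f)^+=0$, or $\tilde\theta=\theta=\ep_J$, and then
\[
\int_J(\tilde\theta\tilde f)^+=\int_J\ep_J\tilde f\le\int_J(\theta f)^+ .
\]
Outside the intervals $J$ nothing has changed. Hence $\int_I(\tilde\theta\tilde f)^+\le\int_I(\theta f)^+$.
\end{proof}

Now fix $T=Nh$, an edge $e$ and two points $0<b<c<\ell_e$. On the auxiliary interval $I:=(b-T,c+T)$ define $F_h$ by
\begin{equation}\label{Fh}
F_h:=\ds\alpha\ \text{ on }(b,c),\qquad F_h(b-t):=g-\dt\eta_h(t,b),\qquad F_h(c+t):=\dt\eta_h(t,c)-g,
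\end{equation}
where $0<t<T$. This is the derivative of $\eta_h-tg$ along the parabolic boundary of $(0,T)\times(b,c)$.

\begin{lem}[Oscillation estimate]\label{l:osc}
For every $\omega\in\R^d$ and every $k$,
\[
\Delta_k\big(\mathbf 1_{(b,c)}\,\omega\cdot w^N\big)\le\Delta_k(\omega\cdot F_h).
\]
\end{lem}

\begin{proof}
For $0\le n\le N$, let $f^n$ be equal to $\omega\cdot w^n$ on $(b,c)$, to zero on $(b-nh,b)\cup(c,c+nh)$, and to $\omega\cdot F_h$ on the rest of $I$. We have to show that $\Delta_k(f^N)\le\Delta_k(f^0)$. It suffices to check that Lemma \ref{l:cancel} applies to $f=f^{n-1}$ and $\tilde f=f^n$.

Put $U:=\omega\cdot\psi^n=\sigma^n\,\omega\cdot w^n$, which belongs to $W^{2,\infty}(b,c)$. By \eqref{disc} and \eqref{Fh},
\begin{equation}\label{incr}
f^n-f^{n-1}=\begin{cases}
U'(b)&\text{on }(b-nh,\,b-(n-1)h),\\
hU''&\text{on }(b,c),\\
-U'(c)&\text{on }(c+(n-1)h,\,c+nh),\\
0&\text{elsewhere.}
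\end{cases}
\end{equation}
To each component $(s_1,s_2)$ of $\{s\in(b,c):U(s)\ne0\}$ we assign an interval $J$. It is obtained by moving the left end to $b-nh$ if $s_1=b$, and the right end to $c+nh$ if $s_2=c$. These intervals are disjoint. Let $\ep_J$ be the sign of $U$ on $(s_1,s_2)$. Since $\sigma^n\ge0$, we have $\ep_Jf^n\ge0$ on $J$. By \eqref{incr},
\[
\int_J(f^n-f^{n-1})=hU'(s_2)\mathbf 1_{\{s_2<c\}}-hU'(s_1)\mathbf 1_{\{s_1>b\}} .
\]
If $s_2<c$, then $U(s_2)=0$ and thus $\ep_JU'(s_2)\le0$. Similarly, $\ep_JU'(s_1)\ge0$ if $s_1>b$. Therefore $\int_J\ep_Jf^n\le\int_J\ep_Jf^{n-1}$.

It remains to see that \eqref{incr} vanishes a.e. outside the intervals $J$. In $(b,c)$ this holds because $U''=0$ a.e. on $\{U=0\}$. If no component has $s_1=b$, then the zeros of $U$ accumulate at $b$, so $U'(b)=0$. The same applies to $c$.
\end{proof}

\section{Existence and uniqueness of inextensible solutions}\label{s:ex}

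\begin{defn}[Generalized solution]\label{def}
Let $0<T\le\infty$. A pair $(\eta,\sigma)$ of measurable functions is a generalized solution to \eqref{pde}, \eqref{bc} on $[0,T)$ if
\begin{enumerate}[(i)]
\item $\eta\in H^1_{loc}([0,T);L^2)$, $\eta(0)=\alpha$, and $\eta(t)\in\K$ for all $t$;
\item for a.e. $t$ we have $\sigma\ds\eta\in W$ and, a.e. on $\Gamma$,
\[
\dt\eta=\ds(\sigma\ds\eta)+g,\qquad\sigma(|\ds\eta|^2-1)=0 .
\]
\end{enumerate}
\end{defn}

\begin{rem}
For the triod, this asks less than \cite[Definition 5.1]{TV}, so our uniqueness and non-existence statements cover the solutions defined there. The solutions in Theorem \ref{t:main} meet all the requirements of that definition.
\end{rem}

The next lemma holds for any value of $\rho$.

\begin{lem}\label{l:uniq}
Let $(\eta,\sigma)$ and $(\tilde\eta,\tilde\sigma)$ be generalized solutions with $\sigma,\tilde\sigma\ge0$. Then for a.e. $t$
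\begin{gather}
\frac d{dt}\|\eta-\tilde\eta\|^2=-2\ig(\sigma+\tilde\sigma)(1-\ds\eta\cdot\ds\tilde\eta)\le0,\label{contr}\\
\|\dt\eta\|^2=(g,\dt\eta),\qquad\|\dt\eta\|^2+\|\ds(\sigma\ds\eta)\|^2=L.\label{enid}
\end{gather}
\end{lem}

\begin{proof}
For a.e. $t$, $\psi=\sigma\ds\eta$ is a stress of $\eta(t)$, and likewise for $\tilde\eta$. Adding two instances of \eqref{key} gives \eqref{contr}. By \eqref{key}, the function $t'\mapsto(\ds\psi(t),\eta(t'))$ has a minimum at $t'=t$. Hence $(\ds\psi,\dt\eta)=0$ for a.e. $t$. Since $g=\dt\eta-\ds\psi$, this yields \eqref{enid}.
\end{proof}

\begin{prop}\label{p:lim}
Let $\rho<1$ and $\alpha\in\A$. There is a generalized solution on $[0,\infty)$ with $\sigma\ge0$ that satisfies Theorem \ref{t:main}(ii). Moreover, for every $T<\infty$, as $h\to0$,
\[
\eta_h\to\eta\ \text{ uniformly on }[0,T]\times\Gamma,\qquad\dt\eta_h\to\dt\eta\ \text{ strongly in }L^2((0,T)\times\Gamma).
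\]
\end{prop}

\begin{proof}
Let $\bar\eta_h:=\eta^n$ and $\psi_h:=\psi^n$ on $((n-1)h,nh]$. By Lemma \ref{l:en} and the Arzel\`a--Ascoli theorem, along a subsequence $\eta_h,\bar\eta_h\to\eta$ locally uniformly, $\dt\eta_h\to\dt\eta$ weakly-$*$ in $L^\infty(0,\infty;L^2)$, and $\psi_h\to\psi$ weakly-$*$ in $L^\infty(0,\infty;W)$. Then $\eta(0)=\alpha$, $\eta(t)\in\K$ and $\dt\eta=\ds\psi+g$. By \eqref{key},
\[
\int_0^T\!\!\ig(|\psi_h|-\psi_h\cdot\ds\eta)=\int_0^T(\ds\psi_h,\eta-\bar\eta_h)\to0 .
\]
The integrand on the left is nonnegative, so $|\psi_h|$ converges weakly in $L^1((0,T)\times\Gamma)$ to $\psi\cdot\ds\eta$. By lower semicontinuity, $|\psi|\le\psi\cdot\ds\eta$. Thus $\psi(t)$ is a stress of $\eta(t)$ for a.e. $t$, and we have a generalized solution with $\sigma:=|\psi|\in L^\infty(0,\infty;\HH^1)$. As the weak limit of $|\psi_h|$, the tension inherits $\dss\sigma\ge0$ from Lemma \ref{l:unit}.

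By Lemma \ref{l:en} and \eqref{enid},
\[
\limsup_{h\to0}\int_0^T\|\dt\eta_h\|^2\le\int_0^T(g,\dt\eta)=\int_0^T\|\dt\eta\|^2,
\]
so the velocities converge strongly. By \eqref{contr}, $\eta$ does not depend on the subsequence.
\end{proof}

\begin{prop}[No loss of length]\label{p:len}
The solution from Proposition \ref{p:lim} satisfies $\eta(T)\in\A$ for every $T>0$.
\end{prop}

\begin{proof}
Choose a sequence of steps $h=T/N\to0$ along which the norms $\|\dt\eta_h-\dt\eta\|_{L^1((0,T)\times\Gamma)}$ are summable. Fix an edge. By Fubini's theorem, $\dt\eta_h(\cdot,s)$ converges in $L^1(0,T)$ for a.e. $s$. Let $b<c$ be two such interior points. Then the functions \eqref{Fh} converge in $L^1(I)$ to some $F$.

Let $\omega$ be a unit vector. For $\theta\in\Theta_k$, integration over the intervals where $\theta$ is constant gives
\[
\int_b^c\theta\,\omega\cdot w^N\le\int_b^c|\omega\cdot\ds\eta(T)|+2(k+1)\|\eta_h(T)-\eta(T)\|_\infty .
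\]
Together with \eqref{split} and Lemma \ref{l:osc}, this implies
\[
\limsup_{h\to0}\int_b^c|\omega\cdot w^N|\le2\Delta_k(\omega\cdot F)+\int_b^c|\omega\cdot\ds\eta(T)| .
\]
The first term on the right disappears as $k\to\infty$. We then average over the unit sphere, as in the Cauchy--Crofton formula, and use Fatou's lemma for bounded functions. The mean of $|\omega\cdot x|$ is a fixed positive multiple of $|x|$, and $|w^N|=1$ by Lemma \ref{l:unit}. Hence $c-b\le\int_b^c|\ds\eta(T)|$. Since $\eta(T)\in\K$, it follows that $|\ds\eta(T)|=1$ a.e. in $(b,c)$. Such intervals exhaust the edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The map $t\mapsto\ds\eta(t)\in L^2$ is weakly continuous. By Proposition \ref{p:len} it has constant norm, so it is strongly continuous. Everything else is contained in Lemma \ref{l:uniq} and Propositions \ref{p:lim} and \ref{p:len}.
\end{proof}

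\section{Non-existence for taut networks}\label{s:taut}

Call an edge $e$ \emph{rigid} if $|\zeta^e(\ell_e)-\zeta^e(0)|=\ell_e$ for all $\zeta\in\K$. For each non-rigid edge pick an element of $\K$ in which its chord is shorter than $\ell_e$. Averaging these elements and straightening the edges, we obtain $\zeta_0\in\K$ that is affine on the edges and has $|\ds\zeta_0|<1$ on all the non-rigid ones. If all edges are rigid, $\zeta_0$ is any element of $\K$. The following lemma is akin to the rigidity of spider webs \cite{Co}.

\begin{lem}\label{l:rigid}
Let $\rho=1$. Then the union $\Gamma_0$ of the rigid edges is nonempty, and all elements of $\K$ coincide on it. If all rigid edges are vertical, then from every junction in $\Gamma_0$ some rigid edge leaves upwards and some rigid edge leaves downwards.
\end{lem}

\begin{proof}
If $\Gamma_0$ were empty, $\zeta_0$ would give $\rho<1$. A rigid edge has the same direction in any two elements of $\K$, for otherwise its chord would be shorter than $\ell_e$ in their mean.

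Next, a sufficiently small displacement of the junctions of $\zeta_0$ does not violate the constraint on the non-rigid edges. So every component of $\Gamma_0$ contains an anchor, since otherwise a homothety of this component would shorten its edges. This proves the first assertion. Finally, if all rigid edges left a junction in one and the same direction, moving the junction in that direction would shorten them all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:taut}]
Step 1. Suppose that some generalized solution exists. By Lemma \ref{l:rigid}, on a rigid edge $\dt\eta=0$ and $\ds\eta$ is a constant vector. The equation shows that $g$ is parallel to this vector, so all rigid edges are vertical. By the lemma, a rigid edge can be prolonged upwards and downwards along rigid edges until anchors $p$ and $q$ are reached. If $\ell$ is the length of this path, then $a(q)-a(p)=\ell g$ and $\ell\ge\operatorname{dist}_\Gamma(p,q)\ge|a(q)-a(p)|=\ell$. This proves (i). In (ii) we may now assume that all rigid edges are vertical.

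Step 2. If $\Gamma_0=\Gamma$, then $\A=\{\zeta_0\}$, and $\zeta_0$ lies on a vertical line. For each edge $e$ choose an ascending path, possibly trivial, from its upper end to an anchor. Consider the function equal to the distance from the lower end on $e$, to $\ell_e$ on this path, and to zero elsewhere. The sum of these functions over $e$ is a nonnegative tension that makes $\zeta_0$ stationary.

Step 3. Let $\Gamma_0\ne\Gamma$. As $\Gamma\setminus D$ is connected, some junction $p\in\Gamma_0$ meets a non-rigid edge. Label the ends of non-rigid edges at $p$ by $i=1,\dots,m$ and parametrize them from $p$. Fix a unit vector $\tau$ with $0<\tau\cdot g<1$. For small $\delta>0$ there is $\alpha\in\A$ that agrees with $\zeta_0$ at the vertices and satisfies
\[
\alpha^i(s)=\zeta_0(p)+s\tau,\qquad0\le s\le\delta,\quad i=1,\dots,m.
\]
Indeed, each non-rigid edge is longer than its chord, so it can be completed by a broken line.

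Assume that $\alpha$ admits a generalized solution with $\sigma\ge0$, and let $\psi:=\sigma\ds\eta$. By \eqref{enid}, and by \eqref{key} with $\zeta=\zeta_0$, the $H^1$ norm of $\psi(t)$ on the non-rigid edges is essentially bounded. Since $\eta(t,p)=\zeta_0(p)$ and $|\ds\eta|\le1$, the absolutely continuous function
\[
G(t):=\sum_i\int_0^\delta\tau\cdot(\eta^i(t,s)-\alpha^i(s))\,ds
\]
satisfies $G\le0=G(0)$. So there are times $t_j\to0$, outside any prescribed null set, such that
\begin{equation}\label{Gp}
0\ge G'(t_j)=\sum_i\tau\cdot\big(\psi^i(t_j,\delta)-\psi^i(t_j,0)\big)+m\delta\,\tau\cdot g .
\end{equation}
Along a subsequence, $\psi^i(t_j)\to\psi^i_*$ uniformly on $[0,\delta]$, while $\ds\eta^i(t_j)\to\tau$ weakly. The relation $|\psi|=\psi\cdot\ds\eta$ passes to the limit and gives $\psi_*^i=|\psi^i_*|\tau$.

By the junction condition, $\sum_i\psi^i(t_j,0)$ is balanced by the rigid edges and is therefore vertical. As $\tau$ is not vertical, $\psi^i_*(0)=0$ for all $i$. The right-hand side of \eqref{Gp} thus tends to $\sum_i|\psi_*^i(\delta)|+m\delta\,\tau\cdot g>0$, a contradiction.
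\end{proof}

\section{Convergence to equilibrium and eventual regularity}\label{s:long}

Throughout this section $\rho<1$. Theorem \ref{t:long} is the union of Lemma \ref{l:eq} and Propositions \ref{p:decay}, \ref{p:sharp} and \ref{p:reg}.

\begin{lem}[Steady state]\label{l:eq}
The energy $E$ has a unique minimizer $\eta_\infty$ on $\K$. It has a stress $\psi_\infty$ of the form $\psi^e_\infty(s)=c_e-sg$, so that
\begin{equation}\label{cat}
\sigma^e_\infty=|c_e-sg|,\qquad w_\infty^e:=\ds\eta^e_\infty=\frac{c_e-sg}{|c_e-sg|}\quad\text{a.e.}
\end{equation}
In particular, $\eta_\infty\in\A$ and $Z>0$. For all $\zeta\in\K$,
\begin{equation}\label{gap}
E(\zeta)-E(\eta_\infty)=\ig\sigma_\infty(1-w_\infty\cdot\ds\zeta)\ge\frac12\ig\sigma_\infty|\ds\zeta-w_\infty|^2 .
\end{equation}
\end{lem}

\begin{proof}
A minimizer exists by compactness, and it satisfies $\eta_\infty=P(\eta_\infty+hg)$ for all $h>0$. Lemma \ref{l:dual} provides a stress with $\ds\psi_\infty=-g$. This stress vanishes at no more than one point of each edge, whence \eqref{cat}. Formula \eqref{gap} is \eqref{key}, and it implies uniqueness.
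\end{proof}

Thus an edge of $\eta_\infty$ lies on a vertical line if $c_e$ is a multiple of $g$, and it is an arc of a catenary otherwise. The next inequality comes from the classical ground state substitution of Picone and Barta.

\begin{lem}\label{l:hardy}
Let $\psi=\sigma\ds\eta$ be a stress of $\eta\in\K$, and let $z=g\cdot\eta+\mathrm{const}$ be positive on $\Gamma$. Then
\[
\ig\sigma|\ds u|^2\ge-\ig(g\cdot\ds\psi)\frac{|u|^2}z\qquad\text{for all }u\in V.
\]
\end{lem}

\begin{proof}
Apply \eqref{ibp} to $g|u|^2/z\in V$. Since $g\cdot\psi=\sigma\ds z$, the right-hand side equals
\[
\ig\sigma\,\ds z\,\ds\Big(\frac{|u|^2}z\Big)=\ig\sigma\Big(|\ds u|^2-\Big|\ds u-\frac{\ds z}zu\Big|^2\Big).\qedhere
\]
\end{proof}

\begin{prop}\label{p:decay}
The function $r(t):=\|\eta(t)-\eta_\infty\|$ satisfies $r(t)\le\min\{e^{-t/(2Z)},Ce^{-t/Z}\}\,r(0)$.
\end{prop}

\begin{proof}
Let $u:=\eta-\eta_\infty$ and $z_0:=\min_\Gamma g\cdot\eta_\infty$. The pair $(\eta_\infty,\sigma_\infty)$ is a stationary solution, so \eqref{contr} gives
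\begin{equation}\label{rr}
(r^2)'=-\ig(\sigma+\sigma_\infty)|\ds u|^2 .
\end{equation}
Apply Lemma \ref{l:hardy} to $\eta_\infty$ with $z=g\cdot\eta_\infty-z_0+\delta$, and let $\delta\downarrow0$. We get $\ig\sigma_\infty|\ds u|^2\ge r^2/Z$, which proves the first bound.

For the second bound we also use the term with $\sigma$. By \eqref{contr} for time shifts of $\eta$, the norm $\|\dt\eta\|$ is essentially nonincreasing. Let $\tilde E(t):=E(\eta(t))-E(\eta_\infty)$. By \eqref{enid}, \eqref{gap} and \eqref{contr}, we have $\tilde E'=-\|\dt\eta\|^2$ and $(r^2)'\le-2\tilde E$. Hence for a.e. $t>2$
\[
\|\dt\eta(t)\|^2\le\tilde E(t-1)\le\int_{t-2}^{t-1}\tilde E\le r(t-2)^2 .
\]
Put $\ep=\ep(t):=e^{-t/(6Z)}$. Since $u$ is $2$-Lipschitz and $r(0)\le 2L^{3/2}$, we have $\|u\|_\infty\le Cr^{2/3}\le C\ep^2$. So there is $t_0\ge2$, independent of $\alpha$, such that $z:=g\cdot\eta(t)-z_0+2\ep$ takes values in $[\ep,Z+3\ep]$ for $t\ge t_0$. By Lemma \ref{l:hardy},
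\[
\ig\sigma|\ds u|^2\ge\ig(1-g\cdot\dt\eta)\frac{|u|^2}z\ge\frac{r^2}{Z+3\ep}-\frac{\|\dt\eta\|\,\|u\|_\infty\, r}{\ep}\ge\frac{r^2}Z-C\ep\,r(t-2)^2 .
\]
In view of \eqref{rr}, the function $y:=e^{2t/Z}r^2$ satisfies $y'(t)\le C\ep(t)y(t-2)$ for a.e. $t\ge t_0$. As $\ep$ is integrable, Gr\"onwall's lemma applied to $\sup_{[0,t]}y$ gives $y\le Cr(0)^2$.
\end{proof}

\begin{prop}\label{p:sharp}
Neither exponent in Proposition \ref{p:decay} can be multiplied by a universal constant greater than one.
\end{prop}

\begin{proof}
Consider an edge of unit length anchored at the origin, with $m$ edges of length $m^{-1/2}$ attached to its other end and otherwise free. Let $z$ be the distance to the anchor in $\Gamma$. Then $\rho=0$ and $\eta_\infty=zg$. The numbers $Z$, $L^{-1}\ig z$ and $L^{-1}\|z\|^2$ all tend to $1$ as $m\to\infty$.

Take first $\alpha=-zg$. By \eqref{enid}, $r(t)\ge2\|z\|-t\sqrt L$, with equality at $t=0$. So a bound $r(t)\le e^{-\kappa t}r(0)$ forces $\kappa\le\sqrt L/(2\|z\|)$, which tends to $1/2$.

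Now suppose that, for a fixed $m$, we have $r(t)\le Ce^{-\kappa t}r(0)$ for all $\alpha$. Take a unit vector $\omega\perp g$ and $\alpha=z(g\cos\gamma+\omega\sin\gamma)$ with small $\gamma>0$. Set $x_\gamma:=\omega\cdot\eta/\sin\gamma$ and $\mathfrak q(x,\varphi):=\ig\sigma_\infty\ds x\,\ds\varphi$. Since $\tilde E(0)=O(\gamma^2)$, \eqref{gap} and \eqref{enid} give
\[
\mathfrak q(x_\gamma,x_\gamma)\le C,\qquad\int_0^\infty\|\dt\eta\|^2\le C\gamma^2 .
\]
At a point of $\Gamma$, the value of $\sigma_\infty$ is the length of the part of the tree beyond this point. Up to sign, $\psi-\psi_\infty$ is the integral of $\dt\eta$ over the same part. Hence $|\sigma-\sigma_\infty|\le\sqrt{\sigma_\infty}\,\|\dt\eta\|$. Therefore, for every scalar $\varphi\in\HH^1\cap C(\Gamma)$ that vanishes at the anchor,
\[
(x_\gamma(t)-z,\varphi)+\int_0^t\mathfrak q(x_\gamma,\varphi)=\int_0^t\!\!\ig(\sigma_\infty-\sigma)\,\ds x_\gamma\,\ds\varphi=O(\gamma\sqrt t).
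\]
The form $\mathfrak q$ on such functions is closable in $L^2$, because $\sigma_\infty$ is continuous and positive inside the edges. Let $\mathcal L$ be the associated self-adjoint operator. As $\gamma\to0$, the functions $x_\gamma$ converge weakly to the unique weak solution $e^{-t\mathcal L}z$ of the limiting linear equation. Our assumption then gives $\|e^{-t\mathcal L}z\|\le Ce^{-\kappa t}$. On the other hand, by the spectral theorem and Jensen's inequality,
\[
\|e^{-t\mathcal L}z\|\ge\|z\|\exp\big(-t\,\mathfrak q(z,z)/\|z\|^2\big).
\]
Here $\mathfrak q(z,z)=\ig\sigma_\infty=\ig z$ by \eqref{ibp}. Thus $\kappa\le\|z\|^{-2}\ig z$, which tends to $1$.
\end{proof}

\begin{prop}\label{p:reg}
If no $c_e$ in \eqref{cat} is a multiple of $g$, then the conclusion of Theorem \ref{t:long}(ii) holds.
\end{prop}

\begin{proof}
We return to the scheme \eqref{scheme}, \eqref{disc}. A small $\delta\in(0,1)$ will be fixed below, and the constants $C$, $C_1$ do not depend on it.

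Step 1. By assumption, $\sigma_0:=\min\sigma_\infty>0$, and on each edge $w_\infty$ takes non-parallel values. We claim that
\begin{equation}\label{coer}
\|\phi\|_\infty\le C(\|\ds\phi\|+\|\phi\wedge w\|)\qquad\text{if }\phi\in\HH^1\text{ and }\|w-w_\infty\|\le\delta .
\end{equation}
Let first $w=w_\infty$. Then $\|\phi\wedge w_\infty\|$ is a norm on the finite-dimensional space of edgewise constant $\phi$, and a general $\phi$ is uniformly within $C\|\ds\phi\|$ of this space. For other $w$ the error is at most $C\delta\|\phi\|_\infty$, which is absorbed if $\delta$ is small.

Step 2. There is $T_0>0$, depending on $\delta$ but not on $\alpha$, such that for all sufficiently small $h$
\begin{equation}\label{small}
\|v^n\|+\|w^n-w_\infty\|\le\delta\qquad\text{for }n\ge n_0:=\lceil T_0/h\rceil .
\end{equation}
Indeed, $\|v^n\|^2\le2L^2/T_0$ by Lemma \ref{l:en}. Since $\eta_\infty$ is a fixed point of the scheme, $\|\eta^n-\eta_\infty\|$ is nonincreasing. So \eqref{gap} gives $\sigma_0\|w^n-w_\infty\|^2\le2\sqrt L\,\|\eta^{n_0}-\eta_\infty\|$, and the last norm tends to $r(T_0)\le2L^{3/2}e^{-T_0/(2Z)}$ as $h\to0$.

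Apply \eqref{coer} to $\phi=\psi^n-\psi_\infty$ and $w=w^n$. Here $\ds\phi=v^n$ and $\phi\wedge w^n=\sigma_\infty(w^n-w_\infty)\wedge w^n$. For small $\delta$ and $n\ge n_0$ we get
\begin{equation}\label{pos}
\|\psi^n-\psi_\infty\|_\infty\le C\delta\le\sigma_0/2,\qquad\text{hence}\qquad\sigma_0/2\le\sigma^n\le C.
\end{equation}

Step 3. For $n>n_0$ set
\[
\beta^n:=\ds v^n=\frac{w^n-w^{n-1}}h,\qquad\mu^n:=\frac{\sigma^n-\sigma^{n-1}}h,\qquad\pi^n:=\frac{\psi^n-\psi^{n-1}}h=\sigma^n\beta^n+\mu^nw^{n-1},
\]
and $y_n:=\ig\sigma^n|\beta^n|^2$. Then $\pi^n\in W$ and $h\,\ds\pi^n=v^n-v^{n-1}\in V$. By \eqref{coer} with $w=w^{n-1}$,
\begin{equation}\label{press}
\|\mu^n\|_\infty\le\|\pi^n\|_\infty\le C(\|\ds\pi^n\|+\sqrt{y_n}).
\end{equation}
By \eqref{ibp} and Lemma \ref{l:unit},
\[
\|v^n\|^2-\|v^{n-1}\|^2\le2(v^n-v^{n-1},v^n)=-2h(\pi^n,\beta^n)=-h\ig(\sigma^n+\sigma^{n-1})|\beta^n|^2 .
\]
In view of \eqref{small}, this gives
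\begin{equation}\label{sumy}
\sum_{n>n_0}hy_n\le\delta^2 .
\end{equation}

Step 4. Let $n\ge n_0+2$ and $Y_n:=y_n+y_{n-1}$. As $w^n$, $w^{n-1}$, $w^{n-2}$ are unit vectors, we have $2w^{n-1}\cdot\beta^n=-h|\beta^n|^2$ and $2w^{n-1}\cdot\beta^{n-1}=h|\beta^{n-1}|^2$. Consequently,
\begin{align*}
2\pi^n\cdot(\beta^n-\beta^{n-1})&\ge\sigma^n(|\beta^n|^2-|\beta^{n-1}|^2)-h\mu^n(|\beta^n|^2+|\beta^{n-1}|^2)\\
&=\sigma^n|\beta^n|^2-\sigma^{n-1}|\beta^{n-1}|^2-h\mu^n(|\beta^n|^2+2|\beta^{n-1}|^2).
\end{align*}
By \eqref{ibp}, the integral of the left-hand side is $-2h\|\ds\pi^n\|^2$. Using \eqref{pos}, \eqref{press} and Young's inequality, we obtain
\begin{equation}\label{gron}
y_n-y_{n-1}+h\|\ds\pi^n\|^2\le C_1hY_n(1+Y_n).
\end{equation}
Fix $\delta$ so small that also $2C_1\delta^2\le\frac14$. By \eqref{sumy}, there is $n_1\in(n_0,n_0+\lceil1/h\rceil]$ with $y_{n_1}\le1$. Summing \eqref{gron} and using \eqref{sumy} again, we see that $M:=\max_{n_1\le n\le n_2}y_n$ satisfies $M\le1+\frac14(1+2M)$ for every $n_2$. Thus $M\le\frac52$, and \eqref{press}--\eqref{gron} yield
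\[
\sup_{n\ge n_1}\|\dss\psi^n\|^2+\sum_{n>n_1}h\|\pi^n\|^2_{\HH^1}\le C .
\]

Step 5. Put $T_*:=T_0+2$ and let $h\to0$ along the subsequence from Proposition \ref{p:lim}. We find that $\psi\in L^\infty(T_*,\infty;\HH^2)$ and $\dt\psi\in L^2(T_*,\infty;\HH^1)$. By interpolation, $\psi$ is continuous on $[T_*,\infty)$ with values in $C^1([0,\ell_e])$ for each edge. By \eqref{pos}, $|\psi-\psi_\infty|\le\sigma_0/2$ there, so $|\psi|\ge\sigma_0/2$. The claim now follows from the formulas $\sigma=|\psi|$, $\ds\eta=\psi/|\psi|$ and $\dt\eta=\ds\psi+g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:triod}]
We parametrize the arms by $s\in[0,1]$, starting from the junction. Three straight vertical arms of unit length cannot have three distinct ends, so the exceptional case of Theorem \ref{t:taut}(ii) does not occur. In view of Remark \ref{r:data} and the three theorems, it remains to prove the uniqueness of $\sigma$ and to check the hypothesis of Proposition \ref{p:reg}.

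At almost every time at which an arm is straight, its velocity has the form $(1-s)\xi$ with $\xi\in\R^d$, while $\dt\eta-g$ is parallel to the arm. Letting $s\to1$, we see that the arm is then vertical. Now let $\sigma,\tilde\sigma\ge0$ be two tensions for $\eta$. For a.e. $t$, the vector $(\sigma-\tilde\sigma)\ds\eta$ is constant on each arm, and the three constants add up to zero. An arm with a nonzero constant is straight, because $\sigma-\tilde\sigma$ is continuous on it and has constant modulus. So if $\sigma\ne\tilde\sigma$, then at some time two arms are straight and vertical. Their ends are distinct and hence at distance $2$, contrary to $\rho<1$.

Finally, by \eqref{cat}, $\eta^i_\infty(1)-\eta^i_\infty(0)$ lies in the span of $c_i$ and $g$, and $c_1+c_2+c_3=0$. If one of the $c_i$ is a multiple of $g$, these three spans lie in one plane. The ends then lie in a common vertical plane.
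\end{proof}

\end{document}
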